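\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,noend,ruled,noline]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\renewcommand{\algorithmcfname}{MECHANISM}
\DontPrintSemicolon
\SetArgSty{textnormal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\F}{\mathcal{F}}

\title{A Short Proof of the Best-of-Both-Worlds Theorem\\ for Clock Auctions with Unreliable Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gkatzelis, Schoepflin, and Tan showed that a deterministic clock auction, given a prediction of the optimal set, can be $(1+\epsilon)$-consistent and $O(\frac1\epsilon\log n)$-robust for every downward-closed feasibility constraint. We give a self-contained proof whose analysis takes about a page. Our auction is a single loop. It has no phases, and it does not call the water-filling auction on which the original proof depends. The analysis applies one harmonic-sum estimate twice. Changing one parameter gives error tolerance, and a stricter test in the same loop gives the known asymptotic trade-off between consistency$^\infty$ and robustness.
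\end{abstract}

\section{Introduction}

A seller can serve only certain groups of $n$ buyers. She would like to serve a group of maximum total value, but the values are private. A \emph{clock auction}~\cite{MS20} quotes each buyer a personal price that never goes down. A buyer who declines a price leaves for good, and once the remaining buyers can all be served, they win at their current prices. Staying until the price exceeds one's value is obviously dominant~\cite{Li17}, so the designer only has to decide which price to raise next. The difficulty is that any raise may lose a valuable buyer. For downward-closed constraints, the best approximation available to deterministic clock auctions is $\Theta(\log n)$~\cite{DGR17,CGS22,AAA26}.

Gkatzelis, Schoepflin, and Tan~\cite{GST25} asked what changes if the seller is told, perhaps wrongly, which group is optimal. Their main theorem says that she can obtain a $(1+\epsilon)$-approximation when the advice is correct and an $O(\frac1\epsilon\log n)$-approximation whatever the advice. Their auction runs in phases with geometrically growing revenue targets and three price-raising stages per phase. If all predicted bidders leave, it hands over to the water-filling auction of~\cite{CGS22}. The proof combines a transformation of the set system, six lemmas, and two imported properties of the water-filling auction. We know of no other proof.

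\subsection{Our Results}

We prove the guarantee of~\cite[Theorem~1]{GST25}, in the same model and generality, with a simpler auction and without using any outside result (Theorem~\ref{thm:main}).

The prices accepted so far, including those accepted by bidders who later left, certify a lower bound $L$ on the optimal welfare. Our auction shields a feasible set whose revenue is at least $L/\gamma$, where $\gamma=\Theta(\frac1\epsilon\log n)$, and it prefers the predicted set. If no set qualifies, it keeps the old shield. It then raises the lowest unshielded price.

The simplification comes from comparing losses directly with the optimum. While a set fails to qualify, its revenue is below a $1/\gamma$ fraction of the optimum, so the bidders it loses are worth only an $O(\log n/\gamma)$ fraction of the optimum. For the predicted set, this is consistency. For robustness, we cut the execution at the last time a set qualified. That set pays for the earlier losses, and the later losses are at most a fixed fraction of the optimum. There is no sum over phases and no case analysis on who wins.

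The same loop also gives the other upper bounds of~\cite{GST25}: the version with approximate optimization (Corollary~\ref{cor:approx}), error tolerance (Theorem~\ref{thm:error}), and the asymptotic trade-off for consistency$^\infty$ (Theorem~\ref{thm:strong}). The statements in~\cite{GST25} name particular auctions. We establish the guarantees for our auction and do not reanalyze theirs, nor do we revisit their lower bounds.

\subsection{Related Work}

\paragraph{Clock auctions.}
Several ingredients of our auction are borrowed. Babaioff, Lavi, and Pavlov~\cite{BLP09} keep a provisional winning set and ask the losers to double their bids or retire. The water-filling auction of Christodoulou, Gkatzelis, and Schoepflin~\cite{CGS22} protects a set of maximum revenue and raises the lowest prices outside it. Balkanski et al.~\cite{BGGST22} set aside a group that meets a target before doubling that target, a device we use in the appendix. Randomized clock auctions are studied in~\cite{CGS22,FGGS22}, and Afshinmehr et al.~\cite{AAA26} recently determined the optimal randomized and deterministic approximation factors, up to constants, in the absence of advice.

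\paragraph{Learning-augmented framework.}
Consistency and robustness were formalized by Lykouris and Vassilvitskii~\cite{LV18} and brought to mechanism design in~\cite{ABGOT22,XL22}. The stronger notion of consistency goes back to~\cite{MNS07}. The closest work is~\cite{GST25}. From it we take the idea of using rejected welfare as evidence that the predicted bidders can safely be pushed, the harmonic count in Lemma~\ref{lem:harmonic}, and, in Section~\ref{sec:strong}, the comparison of the predicted set's revenue with its own rejected welfare and the resulting product bound. Our contribution is the single threshold $L/\gamma$ and the argument of Lemma~\ref{lem:outside}, which together replace the phases and the water-filling auction.

\section{Preliminaries}

There is a set $N$ of $n$ bidders with private values $v_i\ge0$, and a public downward-closed family $\F\subseteq2^N$ of feasible sets. We write $v(S)=\sum_{i\in S}v_i$, fix an optimal set $O\in\F$, and let $V=v(O)$. Let $H_n=\sum_{k=1}^n1/k$.

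As in~\cite{BLP09,CGS22,GST25}, every positive value is at least a public number $v_{\min}>0$, and all clocks open at $v_{\min}$. Bidders of value zero decline this price, and we delete them from all sets. A bidder accepts an offer exactly when it is at most her value, and otherwise she \emph{exits}. The set of active bidders is $A$. The auction stops when $A\in\F$, and $A^*$ denotes this final set, which is served.

We write $p_i$ for the last price that bidder $i$ \emph{accepted}, and we keep this number after she exits. Thus $p(S)=\sum_{i\in S}p_i$ counts exited bidders too, while the \emph{revenue} of $S$ is $p(S\cap A)$.

\paragraph{The Learning-Augmented Framework.}
The auction receives a prediction $P\in\F$. It is \emph{$\beta$-robust} if $V\le\beta\,v(A^*)$ on every input, and \emph{$\alpha$-consistent} if $V\le\alpha\,v(A^*)$ whenever $v(P)=V$. It is \emph{$\alpha$-consistent$^\infty$} if $v(P)\le\alpha\,v(A^*)$ on every input.

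\section{A Single-Loop Auction Achieving the Best of Both Worlds}\label{sec:main}

\begin{theorem}\label{thm:main}
For every downward-closed $\F$ and every $\epsilon>0$, Mechanism~\ref{mech} with $\gamma=(8+2/\epsilon)H_n$ is $(1+\epsilon)$-consistent and $(2+4\gamma)$-robust. In particular, it is $O(\frac1\epsilon\log n)$-robust for every constant $\epsilon>0$.
\end{theorem}

The auction maintains a \emph{shield} $W$, whose members receive no offers. Each iteration of the loop is a \emph{round}. If both tests fail in a round, $W$ stays as it was. Ties are broken by any fixed rule.

\begin{algorithm}[h]
\KwIn{A feasibility constraint $\F$, a prediction $P\in\F$, a parameter $\gamma$}
$A\gets N$; \ $W\gets P$; \ $p_i\gets v_{\min}$ for all $i\in N$\;
\While{$A\notin\F$}{
  $L\gets\max_{F\in\F}p(F)$ \tcp*{exited bidders count}
  \lIf(\tcp*[f]{first test}){$p(A\cap P)\ge L/\gamma$}{$W\gets A\cap P$}
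  \lElseIf(\tcp*[f]{second test}){some feasible $S\subseteq A\setminus P$ has $p(S)\ge L/\gamma$}{$W\gets S$}
  offer the price $2p_i$ to a bidder $i\in A\setminus W$ with the smallest $p_i$\;
  \leIf{she accepts}{$p_i\gets2p_i$}{$A\gets A\setminus\{i\}$}
}
\Return{$A$ and the prices $(p_i)_{i\in A}$}
\caption{\textsc{ShieldAndRaise}}\label{mech}
\end{algorithm}

Two invariants follow from the description, the second because members of $W$ receive no offers.

\begin{observation}\label{obs}
The following hold throughout the auction.
\begin{enumerate}
\item[(a)] Every bidder has $p_i\le v_i$, and hence $L\le V$. A bidder who has exited has $v_i<2p_i$.
\item[(b)] $W$ is a feasible subset of $A$, and either $W=A\cap P$ or $W\cap P=\emptyset$.
\end{enumerate}
\end{observation}

By (b), $A\setminus W$ is nonempty whenever $A\notin\F$, so every round makes an offer. Bidder $i$ receives at most $1+\log_2(v_i/v_{\min})$ offers, so the auction terminates. Its offers increase and depend only on the public history, so it is a deterministic clock auction.

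Both halves of the analysis use the following estimate.

\begin{lemma}\label{lem:harmonic}
Fix $B\subseteq N$ and $x\ge0$. The members of $B$ who decline an offer made while $B\cap W=\emptyset$ and $p(B\cap A)\le x$ have total value at most $2xH_n$.
\end{lemma}
\begin{proof}
Suppose that $i$ declines such an offer when $|B\cap A|=k$. These $k$ bidders are all unshielded, so $i$ has the lowest price among them, and $v_i<2p_i\le2x/k$. Each exit from $B$ lowers $|B\cap A|$, so each $k\in\{1,\dots,n\}$ occurs at most once.
\end{proof}

\subsubsection*{Robustness Argument.}

Let $t$ be the last round in which one of the tests passes, and let $L_t$ be the value of $L$ in that round. If no test ever passes, put $t=0$ and $L_t=0$. The shield chosen in round $t$ has revenue at least $L_t/\gamma$. It is never replaced, so all its members are served. Therefore
\begin{equation}\label{eq:shield}
L_t\le\gamma\,v(A^*).
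\end{equation}

\begin{lemma}\label{lem:outside}
Every feasible set $F$ disjoint from $P$ satisfies $v(F\setminus A^*)\le2L_t+2H_nV/\gamma$.
\end{lemma}
\begin{proof}
The members of $F$ who exit in round $t$ or earlier already have their final $p_i$ when $L_t$ is computed. By Observation~\ref{obs}(a), their total value is at most $2L_t$.

After round $t$ the shield $W$ is fixed, so all later exits from $F$ come from the fixed set $B=F\setminus W$. In each of these rounds $B\cap A$ is a feasible subset of $A\setminus P$ and the second test fails, so $p(B\cap A)<L/\gamma\le V/\gamma$. By Lemma~\ref{lem:harmonic}, the later exits have total value at most $2H_nV/\gamma$.
\end{proof}

\subsubsection*{Consistency Argument.}

The next bound holds whether or not the prediction is correct.

\begin{lemma}\label{lem:inside}
$v(P\setminus A^*)\le2H_nV/\gamma$.
\end{lemma}
\begin{proof}
When a member of $P$ receives an offer, $W\ne A\cap P$. Hence $W\cap P=\emptyset$ by Observation~\ref{obs}(b). Also, the first test failed in this round, so $p(A\cap P)<L/\gamma\le V/\gamma$. Apply Lemma~\ref{lem:harmonic} with $B=P$.
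\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $2H_n/\gamma=\epsilon/(1+4\epsilon)$, which is less than both $\epsilon/(1+\epsilon)$ and $1/4$. If $v(P)=V$, Lemma~\ref{lem:inside} gives
\[
v(A^*)\ \ge\ v(P)-v(P\setminus A^*)\ \ge\ V-\frac{\epsilon}{1+\epsilon}V\ =\ \frac{V}{1+\epsilon}.
\]
For an arbitrary prediction, each member of $O$ is served, or exits from $P$, or exits from the feasible set $O\setminus P$. So
\begin{equation}\label{eq:split}
V\ \le\ v(A^*)+v(P\setminus A^*)+v\bigl((O\setminus P)\setminus A^*\bigr).
\end{equation}
By Lemmas~\ref{lem:inside} and~\ref{lem:outside}, the right side is at most $v(A^*)+V/4+(2L_t+V/4)$. Rearranging and using~\eqref{eq:shield}, we get $V\le2v(A^*)+4L_t\le(2+4\gamma)\,v(A^*)$.
\end{proof}

This completes the proof of the main theorem. The rest of the paper treats extensions. As in~\cite[Corollary~1]{GST25}, exact optimization over $\F$ can be avoided; the proof is in Appendix~\ref{app}.

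\begin{corollary}\label{cor:approx}
Given a membership test for $\F$ and a $\rho$-approximation algorithm for finding a maximum-weight feasible set, a variant of Mechanism~\ref{mech} is $(1+\epsilon)$-consistent and $O(\rho\cdot\frac1\epsilon\log n)$-robust for every constant $\epsilon>0$.
\end{corollary}

\subsection{Error Tolerance}

Let $\eta=V/v(P)$ be the prediction error. To recover~\cite[Theorem~3]{GST25}, it suffices to scale $\gamma$.

\begin{theorem}\label{thm:error}
For $\epsilon>0$ and $\overline\eta\ge1$, Mechanism~\ref{mech} with $\gamma=\overline\eta\,(8+2/\epsilon)H_n$ is $(2+4\gamma)$-robust and obtains a $(1+\epsilon)\eta$-approximation whenever $\eta\le\overline\eta$.
\end{theorem}
\begin{proof}
The robustness proof used only $2H_n/\gamma\le1/4$. If $V\le\overline\eta\,v(P)$, Lemma~\ref{lem:inside} gives $v(P\setminus A^*)\le\frac{\epsilon}{1+\epsilon}v(P)$. Hence $v(A^*)\ge v(P)/(1+\epsilon)=V/((1+\epsilon)\eta)$.
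\end{proof}

\section{The Same Loop Guarantees the Stronger Notion of Consistency}\label{sec:strong}

We now recover the asymptotic bound of~\cite[Theorem~4]{GST25}. We do not try to match the closed-form expression given there.

\begin{theorem}\label{thm:strong}
For every downward-closed $\F$ and every $1<\alpha\le H_n$, there is a deterministic clock auction that is $\alpha$-consistent$^\infty$ and $\bigl(2+136H_n(e^2n)^{1/(\alpha-1)}\bigr)$-robust. For constant $\epsilon>0$ and $\alpha\in[1+\epsilon,H_n]$, this robustness is $O(n^{1/(\alpha-1)}\log n)$.
\end{theorem}

Put
\[
a=\frac1{\alpha-1},\qquad q=1+\frac1{H_n},\qquad \gamma=8H_n,\qquad \lambda=34H_n\,e^{aqH_n}.
\]
We run Mechanism~\ref{mech} with two changes. Prices are multiplied by $q$ instead of $2$, so that $D=q\cdot p(P\setminus A)$ is a public upper bound on $v(P\setminus A)$. The first test becomes
\[
p(A\cap P)\ \ge\ L/\lambda+aD .
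\]
Since $1<q\le2$ and the second test is unchanged, the auction terminates, and Observation~\ref{obs} and Lemmas~\ref{lem:harmonic} and~\ref{lem:outside} hold with the same proofs. The next lemma takes the place of Lemma~\ref{lem:inside}.

\begin{lemma}\label{lem:strong}
In the modified auction, $v(P\setminus A^*)\le(\alpha-1)V/(34H_n)$.
\end{lemma}
\begin{proof}
The quantity $X=V/\lambda+aD$ starts at $V/\lambda$ and changes only when some $i\in P$ exits. Let $k=|A\cap P|$ just before this exit. As in Lemma~\ref{lem:inside}, $W\cap P=\emptyset$ and the first test failed, so $kp_i\le p(A\cap P)<X$. The exit adds $aqp_i$ to $X$, and so multiplies $X$ by at most $1+aq/k\le e^{aq/k}$. Each $k$ occurs at most once. At the end, therefore, $X\le e^{aqH_n}V/\lambda=V/(34H_n)$, and $v(P\setminus A^*)\le D\le X/a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
\emph{Robustness.} Since $\alpha\le H_n$, Lemma~\ref{lem:strong} gives $v(P\setminus A^*)\le V/4$. Together with Lemma~\ref{lem:outside} and~\eqref{eq:split}, this again yields
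\begin{equation}\label{eq:again}
V\le2v(A^*)+4L_t.
\end{equation}
As $\gamma\le\lambda$, a set that passes either test has revenue at least $L/\lambda$. So $L_t\le\lambda\,v(A^*)$, and the auction is $(2+4\lambda)$-robust. The stated bound follows from $qH_n=H_n+1\le2+\ln n$.

\emph{Consistency$^\infty$.} It suffices to show that $v(P\setminus A^*)\le(\alpha-1)\,v(A^*)$. If no test ever passes, then $W=P$ throughout and no member of $P$ exits. If the first test passes in round $t$, then no member of $P$ exits from then on, and $v(P\setminus A^*)\le D\le p(W)/a\le(\alpha-1)\,v(A^*)$. If the second test passes in round $t$, then $L_t\le8H_n\,v(A^*)$. In this case~\eqref{eq:again} gives $V\le34H_n\,v(A^*)$, and Lemma~\ref{lem:strong} gives the claim.
\end{proof}

\appendix
\section{Deferred Proof from Section~\ref{sec:main}}\label{app}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Keep $\gamma=(8+2/\epsilon)H_n$, and maintain an estimate $\ell$, initially $v_{\min}$. In each round, use the approximation algorithm to find a number $\hat L\in[L/\rho,L]$ and a feasible set $S\subseteq A\setminus P$ whose revenue is within a factor $\rho$ of the best such set. Run both tests with threshold $\ell/\gamma$, applying the second only to $S$. If a test passes and $\hat L\ge2\ell$, double $\ell$ and end the round without an offer. Otherwise make the offer as usual.

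We may assume that $V>0$ and $N\notin\F$, since otherwise the outcome is optimal. Then $\ell\le V$ throughout. So the auction terminates, and Lemmas~\ref{lem:harmonic} and~\ref{lem:inside} hold with the same proofs. Consistency follows as before.

Let $\ell^*$ be the final estimate. A test passes in the first round, because $P$ or $S$ is nonempty. The estimate changes only when a test passes, so the final shield has revenue at least $\ell^*/(2\gamma)$. Thus $\ell^*\le2\gamma\,v(A^*)$.

Let $F=O\setminus P$, and let $s$ be the last round in which a test passes and an offer is made, with $s=0$ if there is none. In that round $L\le\rho\hat L<2\rho\ell^*$, so the members of $F$ who exit in round $s$ or earlier have total value at most $4\rho\ell^*$. After round $s$, the shield changes only when $\ell$ doubles, and offers are made only when both tests fail, in which case $p(F\cap A)<\rho\ell/\gamma$. For each value of $\ell$, Lemma~\ref{lem:harmonic} with $B=F\setminus W$ bounds the value of these later exits from $F$ by $2\rho H_n\ell/\gamma\le\rho\ell/4$. The values of $\ell$ sum to less than $2\ell^*$, so
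\[
v(F\setminus A^*)\le5\rho\ell^*\le10\rho\gamma\,v(A^*).
\]
By~\eqref{eq:split} and Lemma~\ref{lem:inside}, $V\le(1+10\rho\gamma)\,v(A^*)+V/4$, which gives robustness $O(\rho\gamma)$.
\end{proof}

\end{document}
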